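\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{amsmath,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Minkowski theorem in the three-sphere]{A Minkowski theorem for convex polyhedra in the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Haggard, Han and Riello showed that a curved tetrahedron can be recovered from the holonomies of its faces, and conjectured an extension to general polyhedra. We prove such an extension in the three-sphere for any number of faces. The holonomies along shortest paths are characterized by the closure condition, an area bound and explicit inequalities, and they determine the polyhedron. By maximizing a functional on the closure of a braid orbit, we then show that all non-coaxial closed data of total area less than $4\pi$ are realized, once parallel faces are merged.
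\end{abstract}

\maketitle

\section{Introduction}

Recovering a convex body from the directions and sizes of its faces is one of the oldest questions of convex geometry, and it has served as a model for many later problems, see for example \cite{Ale,Sch}. Together with the symplectic geometry of polygons \cite{KM}, its polyhedral form also underlies the geometric interpretation of loop quantum gravity \cite{BDS}. The classical result is the following.

\begin{oldtheorem}[\cite{Min}]\label{thmA}
Let $y_1,\dots,y_n$ be distinct unit vectors spanning $\R^3$, and let $a_1,\dots,a_n>0$. There is a convex polyhedron with outer normals $y_j$ and face areas $a_j$ if and only if $\sum a_jy_j=0$. It is unique up to translations.
\end{oldtheorem}

In a curved space normals at different points cannot be compared directly. As Alexandrov remarked \cite[p.~346]{Ale}, an extension of Theorem \ref{thmA} needs a substitute for the direction of a face. Haggard, Han and Riello \cite{HHR} proposed the Levi-Civita holonomy around the face. In the unit sphere $\Sp^3$ this is the rotation about the outer normal through an angle equal to the area. When the holonomies are transported to one vertex along suitable edge paths, their product is the identity. This \emph{closure condition} replaces $\sum a_jy_j=0$.

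\begin{oldtheorem}[\cite{HHR}]\label{thmB}
Four rotations which satisfy the closure condition and have a nondegenerate Gram matrix are the face holonomies, along a fixed system of paths, of a unique convex tetrahedron. It lies in $\Sp^3$ or in hyperbolic space, where a two-sheeted type has to be admitted.
\end{oldtheorem}

They conjectured that a similar construction exists for general curved polyhedra. Theorem \ref{thmB} has since been used in quantum gravity with a cosmological constant \cite{HHKR,HHP,HH}. Another closure condition for hyperbolic tetrahedra was studied in \cite{CL}, and very recently Liu and Pan \cite{LP} treated tetrahedra in de Sitter and anti-de Sitter space. All these reconstruction theorems concern four faces. With more faces the combinatorial type is not known in advance, so a system of edge paths cannot be fixed beforehand.

In this paper we prove the conjecture in $\Sp^3$ for any number of faces. We do not treat hyperbolic polyhedra.

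Identify $\SU$ with the unit quaternions, acting on $\Sp^2\subset\R^3$ by conjugation. A \emph{tuple} is a sequence $g=(g_1,\dots,g_n)$ in $\SU\setminus\{\pm1\}$. Each entry can be written uniquely as
\begin{equation}\label{eq:g}
g_j=\cos\frac{a_j}{2}+y_j\sin\frac{a_j}{2},\qquad 0<a_j<2\pi,\quad y_j\in\Sp^2 .
\end{equation}
We call $a_j$ its \emph{angle} and $y_j$ its \emph{axis}. Put
\[
|g|=a_1+\dots+a_n,\qquad G_0=1,\qquad G_k=g_1\cdots g_k .
\]
The tuple is \emph{closed} if $G_n=1$. Indices are then read modulo $n$.

A \emph{convex polyhedron} is an intersection $P$ of finitely many closed hemispheres of $\Sp^3$ which has interior points and $n\ge3$ faces. Either $P$ lies in an open hemisphere, or it is a spindle with two antipodal vertices. Spindles correspond to the infinite prisms that arise from coplanar normals in $\R^3$. The outer unit normals at a vertex $X$ form a convex polygon in the unit sphere of $T_X\Sp^3$. Gluing these polygons by parallel transport along the edges of $P$ gives the \emph{Gauss image} $S(P)$. It is a two-sphere of curvature one, with a cone point $w_j$ of angle $2\pi-a_j$ for each face of area $a_j$.

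A \emph{star} is a system of simple arcs $\sigma_j$ from a regular point $o\in S(P)$ to the points $w_j$, disjoint except at $o$ and numbered clockwise there. Let $X$ be a vertex whose polygon contains $o$. We identify $T_X\Sp^3$ with $\R^3$ by an oriented frame, so that $o$ becomes a vector $p\in\Sp^2$, the \emph{base normal}. The arc $\sigma_j$ determines an edge path from $X$ to the $j$-th face. Let $y_j$ be the outer normal of this face, transported back to $X$. Then \eqref{eq:g} is the face holonomy of \cite{HHR}, and we call $g$ a \emph{holonomy tuple} of $P$.

Almost every $o$ is joined to each $w_j$ by a unique shortest path. These paths form the \emph{shortest star} at $o$. Geometrically, a supporting plane is rolled onto each face with the least possible rotation. With this choice of paths we obtain the following existence and uniqueness theorem.

\begin{theorem}\label{thm1}
Let $g$ be a tuple with $n\ge3$ entries, and let $p\in\Sp^2$. There is a convex polyhedron $P\subset\Sp^3$ having $g$ as the holonomy tuple of a shortest star with base normal $p$ if and only if $g$ is closed, $|g|<4\pi$, and
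\begin{equation}\label{eq:V}
\ip{G_jy_j}{G_kp}<\ip{y_j}{p}\qquad\text{for all } j \text{ and all } k\ne j-1,\,j .
\end{equation}
The polyhedron is unique up to orientation preserving isometries of $\Sp^3$.
\end{theorem}

As in Theorem \ref{thmA}, the combinatorial type is not part of the data. To first order in the areas, closure is Minkowski's condition. To the same order, \eqref{eq:V} says that the projections of the vectors $a_jy_j$ to $p^\perp$ are the consecutive sides of a convex polygon. In the flat case this can be arranged by renumbering. In the curved case renumbering must be replaced by the \emph{Hurwitz moves}
\[
(\dots,g_j,g_{j+1},\dots)\longmapsto(\dots,g_jg_{j+1}g_j^{-1},g_j,\dots),
\]
which describe a change of star. Two tuples are \emph{equivalent} if they are related by such moves, their inverses, and simultaneous conjugation.

In Theorem \ref{thmA}, vectors with the same direction must first be added. Accordingly, consecutive entries with a common axis and with angle sum less than $2\pi$ may be \emph{merged}, that is, replaced by their product. A \emph{reduction} of $g$ is a tuple obtained from an equivalent one by any number of such mergings, possibly none. We call $g$ \emph{primitive} if no equivalent tuple has two consecutive entries with the same axis. This holds, for example, if the $y_j$ lie in distinct orbits of the group generated by the $g_j$. Our second result says that \eqref{eq:V} only selects the paths, and puts no further restriction on the data.

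\begin{theorem}\label{thm2}
A closed tuple $g$ has a reduction which is a holonomy tuple of a convex polyhedron in $\Sp^3$ if and only if $|g|<4\pi$ and the axes $y_j$ are not all parallel. If in addition $g$ is primitive, then $g$ itself is a holonomy tuple of a convex polyhedron with exactly $n$ faces, of areas $a_1,\dots,a_n$.
\end{theorem}

No genericity is assumed here. In particular the $g_j$ may generate a finite or a dihedral group. The proof also shows that every primitive closed tuple with $|g|<4\pi$ is the holonomy of a spherical metric with cone angles $2\pi-a_j$ and no other singularities. Which cone angles occur, when the holonomy is not prescribed, was studied in \cite{LT,MP}.

Without a rule for the paths, the holonomies usually belong to infinitely many polyhedra, see Theorem \ref{thm3}. So the usual continuity argument, which rests on uniqueness, is not available for Theorem \ref{thm2}. We maximize instead the length of Minkowski's vector
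\[
Y(g)=\sum a_jy_j
\]
on the closure of an equivalence class. A maximizer satisfies a weak form of \eqref{eq:V}, and this suffices to build a surface.

Passing from a polyhedron to its Gauss image, and back by Alexandrov's realization theorem, is a classical device, see \cite{HR} for the hyperbolic case. The necessity of \eqref{eq:V} is a spherical version of the Voronoi property of the star unfolding, proved for Euclidean polyhedra by Aronov and O'Rourke \cite{AO}. We prove it by a different argument. The underlying principle, that a surface with small total bending is embedded, is familiar from the theory of pleated planes \cite{EM}.

Section 2 collects the facts we need about cone spheres and tuples, and attaches a spherical polygon to a tuple. Theorem \ref{thm1} is proved in Section 3. In Section 4 we study the maximizers of $|Y|$ and prove Theorem \ref{thm2}. The paper ends with the non-uniqueness result.

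\section{Preliminaries}

\subsection{Convex spheres}

A \emph{convex sphere} is an oriented two-sphere $S$ with a metric of curvature one and $n\ge2$ cone points $w_j$ of angles $2\pi-a_j\in(0,2\pi)$. Its area is $4\pi-\sum a_j$. It has curvature at least one in the sense of Alexandrov. Hence its diameter is at most $\pi$, and every triangle in it has perimeter at most $2\pi$, see \cite[Section 10.4]{BBI}. A shortest path has no cone point in its interior. We write $F_b$ for the \emph{football}, which has two cone points of angle $2\pi-b$ at distance $\pi$.

Stars are defined on $S$ as before. Choose an oriented isometric chart taking $o$ to $p\in\Sp^2$, and continue it along $\sigma_j$. Let $y_j$ be the resulting image of $w_j$. Then \eqref{eq:g} defines the \emph{tuple of the star}. For $S=S(P)$ this agrees with the definition in the Introduction. We say that $S$ \emph{realizes} $g$ if $g$ is the tuple of some star on $S$.

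\begin{oldtheorem}[Alexandrov {\cite[Sections 3.6 and 5.3]{Ale}}]\label{thmC}
A convex sphere with at least three cone points is isometric to the boundary of a convex polytope, or to a doubly covered convex polygon, lying in an open hemisphere of $\Sp^3$. Every isometry between two such surfaces is induced by an isometry of $\Sp^3$.
\end{oldtheorem}

The Gauss image $S(P)$ is the boundary of the polar of $P$. The polar is a polygon, to be counted twice, exactly when $P$ is a spindle. So $P\mapsto S(P)$ is a bijection between convex polyhedra and convex spheres with $n\ge3$, both taken up to orientation preserving isometry.

\subsection{Hurwitz moves}

The braid group acts transitively on the isotopy classes of stars with a given base point, and its generators act on tuples by Hurwitz moves. Moreover, a mapping class of the sphere that fixes one puncture is represented by a braid on the other punctures. See \cite{Bir}. This gives two standard facts.
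\begin{enumerate}
\item[(H1)] The tuples realized by a given convex sphere form one equivalence class.
\item[(H2)] If an equivalence of closed tuples carries the last entry to the last entry, then it can be effected by Hurwitz moves among the other entries, followed by a conjugation.
\end{enumerate}
Hurwitz moves preserve the product and the set of angles. A block of consecutive entries with product $\pm1$ can be permuted cyclically by Hurwitz moves without changing any entry. This applies in particular to a whole closed tuple. A Hurwitz move of a merged tuple lifts to a sequence of moves of the original one.

\begin{lemma}\label{lem1}
Let $f_1,\dots,f_k$ have angle sum $A$ and product $f$.

\textup{(1)} If $f=-1$, then $A\ge2\pi$.

\textup{(2)} Suppose $A<2\pi$. Then the angle of $f$ is at most $A$, with equality only if all the axes coincide. Given the angles and $\eps>0$, there is $\delta>0$ such that, if the angle of $f$ exceeds $A-\delta$, then all the axes are within $\eps$ of the axis of $f$.

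\textup{(3)} In a closed tuple $g$ with $|g|<4\pi$, consecutive entries with a common axis have angle sum less than $2\pi$.
\end{lemma}

\begin{proof}
The partial products are the vertices of a broken geodesic of length $A/2$ from $1$ to $f$ in the unit sphere $\SU$. This gives (1) and the first part of (2). The second part follows by compactness. If the angle sum in (3) were $b\ge2\pi$, the product of these entries would be at distance $2\pi-b/2$ from $1$. The other entries would then have angle sum at least $4\pi-b$, which is impossible.
\end{proof}

\subsection{The polygon of a tuple}

Let $g$ be a tuple with $G_n=\pm1$, and let $p\ne\pm y_j$ for all $j$. Put
\[
q_k=G_kp,\qquad x_j=G_{j-1}y_j=G_jy_j .
\]
We call the $q_k$ \emph{sites}. The counterclockwise rotation through $a_j$ about $x_j$ takes $q_{j-1}$ to $q_j$. Let $e_j$ be the arc formed by the two segments $[q_{j-1},x_j]$ and $[x_j,q_j]$. Let $\Gamma=\Gamma(g,p)$ be the closed polygon $e_1e_2\cdots e_n$.

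The angle on the left of $\Gamma$ at $x_j$ is $2\pi-a_j$. Let $v_j$ be the direction from $p$ to $y_j$. Applying $G_k^{-1}$, we see that the angle $\alpha_k$ on the left at $q_k$ is the counterclockwise angle from $v_{k+1}$ to $v_k$. In this notation \eqref{eq:V} says that $q_{j-1}$ and $q_j$ are closer to $x_j$ than any other site.

\begin{lemma}\label{lem2}
Suppose that the $x_j$ are distinct and that
\begin{equation}\label{eq:W}
\ip{x_j}{q_k}\le\ip{x_j}{q_j}\qquad\text{for all } j,k .
\end{equation}
Then the arcs $e_j$ are simple and meet only at common endpoints. In particular $\Gamma$ is simple if $q_1,\dots,q_n$ are distinct.
\end{lemma}

\begin{proof}
Let $q$ be $q_{j-1}$ or $q_j$. A point $z\ne x_j$ of $[q,x_j]$ has the form $\lambda q+\mu x_j$ with $\lambda>0$ and $\mu\ge0$. By \eqref{eq:W}, $\ip{z}{q-q'}>0$ for every site $q'\ne q$. So $[q,x_j)$ lies in the open Voronoi cell of $q$. The point $x_j$ lies in no open cell, since $q_{j-1}\ne q_j$. If two segments starting at $q$ overlapped, the end of the shorter one would lie in the open cell. The lemma follows.
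\end{proof}

When $\Gamma$ is simple, we denote by $D$ and $T$ the open regions on its left and on its right.

\begin{lemma}\label{lem3}
Suppose that $\Gamma$ is simple. Then $\sum\alpha_k=2\pi l$ with an integer $l\ge1$, and $G_n=(-1)^{l-1}$. If $g$ is closed and $|g|<4\pi$, then $l=1$, the area of $T$ is $|g|$, and $g$ is realized by the convex sphere obtained from $\overline D$ by gluing together the two halves of each $e_j$.
\end{lemma}

\begin{proof}
Since $\alpha_k$ is the angle from $v_{k+1}$ to $v_k$, the sum is a positive multiple of $2\pi$.

Identify $\SO$ with the bundle of oriented frames of $\Sp^2$. Move a frame along $\Gamma$ by parallel transport, turning it through $a_j$ at each $x_j$. This is a loop in $\SO$, and its lift to $\SU$ runs from $1$ through $G_1,G_2,\dots$ to $G_n$. The tangent of $\Gamma$ turns through $a_j-\pi$ at $x_j$, and through $\pi-\alpha_k$ at $q_k$. Relative to the moving frame it therefore turns through $-2\pi l$ in total. The tangent frame of a simple closed curve is a non-contractible loop in $\SO$. Hence $G_n=(-1)^{l-1}$.

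By the Gauss--Bonnet formula, $T$ has area $|g|-2\pi(l-1)$. If $G_n=1$, then $l$ is odd, and $|g|<4\pi$ forces $l=1$.

Glue $[q_{j-1},x_j]$ to $[q_j,x_j]$ by $G_jG_{j-1}^{-1}$. We get a sphere with cone angle $2\pi-a_j$ at $x_j$. The sites become a single point $o$ of total angle $2\pi$. The maps $G_k^{-1}$ near $q_k$ fit together to a chart at $o$, in which $e_j$ develops onto $[p,y_j]$. So the glued arcs form a star with tuple $g$.
\end{proof}

Conversely, let a star on a convex sphere consist of geodesics shorter than $\pi$, and let $g$ be its tuple. Cutting along the star gives a disc $U$ with an isometric immersion into $\Sp^2$. Going once around $\partial U$, we find that $G_n=\pm1$ and that $\partial U$ is mapped onto $\Gamma(g,p)$. The corner between $\sigma_k$ and $\sigma_{k+1}$ goes to $q_k$, and its angle is $\alpha_k$.

\section{Holonomies along shortest paths}

In this section we prove Theorem \ref{thm1}. The main point is the following estimate.

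\begin{lemma}\label{lem4}
The tuple of a shortest star on a convex sphere with $n\ge3$ cone points satisfies \eqref{eq:V}.
\end{lemma}

\begin{proof}
Let $r=\dist(o,\cdot)$. Suppose that some point were at distance $\pi$ from $o$. By the perimeter bound, every point of $S$ would lie on a shortest path from $o$ to it. This is impossible when $n\ge3$. So $r<\pi$.

We first describe the cut locus $C$. It consists of the cone points and of the points reached by more than one shortest path from $o$. Since $r<\pi$, there are no conjugate points along these paths, so a regular point $c\neq o$ is reached by finitely many of them, say $d$. In a chart at $c$, the function $r$ is the minimum of the distances to $d$ distinct points on the circle of radius $r(c)$ about $c$. Thus for $d\ge2$ the set $C$ consists near $c$ of $d$ geodesic arcs, which bisect the angles between consecutive paths. Near $w_j$ it is a single geodesic arc, opposite to $\sigma_j$. So $C$ is a finite graph with leaves $w_1,\dots,w_n$. Its complement is an open disc, hence $C$ is a tree.

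Shortest paths from $o$ do not cross the star. We may therefore regard $C$ as a subset of $U$, and we use the same letter for a point $c\in C$ and for its image in $\Sp^2$. A shortest path leaving $o$ between $\sigma_k$ and $\sigma_{k+1}$ develops into a segment from $q_k$. Each edge of $C$ develops into the bisector of two sites $q\ne q'$. We parametrize it by the angle $t$ under which it is seen from $q$, or equivalently from $q'$. Every direction at $o$ leads to $C$, and every edge is reached from both sides. Hence
\begin{equation}\label{eq:pi}
\text{the total $t$-length of $C$ is $\pi$.}
\end{equation}

On $\R^3\times\R$ consider the Lorentzian form $(u,s)\cdot(u',s')=\ip{u}{u'}-ss'$. For $q\in\Sp^2$ put $\hat q=(q,1)$, and for $c\in C$ put
\[
N=\frac{(c,\cos r)}{\sin r},\qquad\text{so that}\qquad N\cdot\hat q=\frac{\ip{c}{q}-\cos r}{\sin r}.
\]
Along an edge as above we have $c=q\cos r+u(t)\sin r$, where $u(t)$ rotates with unit speed in $q^\perp$. Since $N\cdot\hat q'=0$,
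\[
N=(u(t),0)+\hat q\,\cot r,\qquad \cot r=\frac{\ip{u(t)}{q'}}{1-\ip{q}{q'}} .
\]
It follows that
\begin{equation}\label{eq:ode}
N''+N=0,
\end{equation}
and that $N'$ is a unit vector orthogonal to $N$, $\hat q$ and $\hat q'$.

Now let $c$ be a vertex of $C$ which is not a leaf. The vector $M=(c\cos r,1)/\sin r$ is future pointing, and $M\cdot M=-1$, $M\cdot N=0$. We regard unit vectors $E\in c^\perp$ as vectors $(E,0)$. The point $q$ at distance $r$ from $c$ in the direction $E$ satisfies $\hat q=(M+E)\sin r$. Suppose that an edge $e$ leaves $c$ in the direction $E_e$, and that the two adjacent shortest paths make the angle $\beta_e\in(0,\pi)$ with it. The orthogonality relations give the outgoing derivative
\begin{equation}\label{eq:Ne}
N'_e=\frac{E_e+M\cos\beta_e}{\sin\beta_e}.
\end{equation}
For two different edges $e,e'$ at $c$, the angular intervals of half-widths $\beta_e$ and $\beta_{e'}$ about $E_e$ and $E_{e'}$ do not overlap. So $\beta_e+\beta_{e'}\le\pi$ and $\ip{E_e}{E_{e'}}\le\cos(\beta_e+\beta_{e'})$. Squaring both sides, we see that
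\[
\Bigl|\frac{E_e}{\sin\beta_e}+\frac{E_{e'}}{\sin\beta_{e'}}\Bigr|\le\cot\beta_e+\cot\beta_{e'} .
\]
Thus $N'_e+N'_{e'}$ is zero or a future pointing causal vector, and
\begin{equation}\label{eq:jump}
(N'_e+N'_{e'})\cdot\hat q\le0\qquad\text{for every } q\in\Sp^2 .
\end{equation}

Fix $j$ and $k\ne j-1,j$. Let $C_k\subset C$ be the set reached from the closed sector between $\sigma_k$ and $\sigma_{k+1}$. It is connected, and its only leaves are $w_k$ and $w_{k+1}$. Consider the arc of $C$ which joins a point $c_0\in C_k$ to $w_j$ and meets $C_k$ only at $c_0$. Parametrize it by $t\in[0,L]$. By \eqref{eq:pi}, $0<L<\pi$. Put $\phi(t)=N\cdot\hat q_k$.

A shortest path from $q_k$ arrives at $c_0$, so $\phi(0)=0$. The two edges adjacent to this path begin inside $C_k$, so our arc leaves $c_0$ along another edge $e$. The angle $\theta\in[0,\pi]$ between $E_e$ and the direction to $q_k$ therefore exceeds $\beta_e$. By \eqref{eq:Ne},
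\[
\phi'(0)=\sin r\,\frac{\cos\theta-\cos\beta_e}{\sin\beta_e}<0 .
\]
By \eqref{eq:ode} and \eqref{eq:jump}, we have $\phi''+\phi=0$ except at finitely many points $t_i$, where $\phi'$ has jumps $J_i\le0$. Hence
\[
\phi(L)=\phi'(0)\sin L+\sum_iJ_i\sin(L-t_i)<0 .
\]
At $t=L$ we have $c=x_j$ and $\cos r=\ip{y_j}{p}$. So this is \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We first note that, if $G_n=\pm1$ and $n\ge3$, then \eqref{eq:V} makes $\Gamma$ simple. Indeed, the sites nearest to $x_j$ have exactly the indices $j-1$ and $j$. So the $x_j$ are distinct. If $q_i=q_k$ with $i\ne k$, then \eqref{eq:V} fails for $j=i$ or for $j=i+1$. So the sites are distinct, and in particular $p\ne\pm y_j$. Now Lemma \ref{lem2} applies.

Let $g$ be the tuple of a shortest star on $S(P)$. Then $|g|<4\pi$ because the area is positive, and \eqref{eq:V} holds by Lemma \ref{lem4}. Since $\sum\alpha_k=2\pi$, Lemma \ref{lem3} gives $G_n=1$. The immersion of $U$ covers $D$ once more often than $T$, and $U$ has area less than $4\pi$. So it is an isometry onto $\overline D$. Hence $S(P)$ is determined by $g$ and $p$, and so is $P$, by Theorem \ref{thmC}.

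Conversely, let $g$ be closed, with $|g|<4\pi$, and let \eqref{eq:V} hold. Lemma \ref{lem3} gives a convex sphere $S$ and a star $\{\sigma_j\}$ with tuple $g$. By Theorem \ref{thmC}, $S=S(P)$ for a convex polyhedron $P$.

It remains to show that $\sigma_j$ is the unique shortest path from $o$ to $w_j$. On each segment $[q,x_j]$ of $\Gamma$, the function $\rho=\min_k\dist(\cdot,q_k)$ equals the distance from $q$. So $\rho$ descends to a $1$-Lipschitz function on $S$. It vanishes at $o$, and $\rho(w_j)$ is the length of $\sigma_j$. Hence $\sigma_j$ is shortest, and $\rho$ increases with unit speed along every shortest path from $o$ to $w_j$. By \eqref{eq:V}, near $x_j$ the function $\rho$ is the minimum of the distances to $q_{j-1}$ and $q_j$. Such a path must therefore arrive along $\sigma_j$, and so it equals $\sigma_j$.
\end{proof}

\section{Existence of the polyhedra}

Call a closed tuple $g$ \emph{extremal} if $|Y(g')|\le|Y(g)|$ for all $g'$ equivalent to $g$. We begin by showing that extremal tuples give simple polygons.

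\begin{lemma}\label{lem5}
Let $g$ be extremal with $|g|<4\pi$. Suppose that no extremal tuple equivalent to $g$ has two consecutive entries with the same axis. Then $\Gamma(g,p)$ is simple for some $p$.
\end{lemma}

\begin{proof}
Write $Y=Y(g)$. By Hurwitz moves we can carry $g_j$ to the gap after $g_k$, leaving all other entries unchanged. Its axis becomes
\[
y_{jk}=G_k^{-1}x_j ,
\]
and $Y$ becomes $Y+a_j(y_{jk}-y_j)$. Extremality gives
\[
2\ip{Y}{y_{jk}-y_j}\le-a_j|y_{jk}-y_j|^2 .
\]
Hence
\begin{equation}\label{eq:alt}
y_{jk}=y_j\qquad\text{or}\qquad \ip{Y}{y_{jk}}<\ip{Y}{y_j}.
\end{equation}
Since $\ip{x_j}{q_k}=\ip{y_{jk}}{p}$, it follows that \eqref{eq:W} holds for all $p$ near $Y/|Y|$. If $Y=0$, it holds for all $p$.

Suppose $x_i=x_j$ with $i<j$. Then $y_{i,j-1}=y_j$ and $y_{ji}=y_i$. Applying \eqref{eq:alt} to both, we get $y_i=y_j$. So $g_i$ can be carried, unchanged, next to $g_j$. This contradicts the hypothesis. Hence the $x_j$ are distinct.

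Let $\mathcal R$ be the finite set of those reorderings of the entries of $g$ which are equivalent to $g$. They have the same vector $Y$, so the above applies to all of them. We can therefore choose $p$ such that, for every member of $\mathcal R$,
\begin{itemize}
\item $p\ne\pm y_j$, and the conclusion of Lemma \ref{lem2} holds;
\item $q_i=q_k$ only if $G_i=\pm G_k$.
\end{itemize}

A \emph{null block} is a proper nonempty block of consecutive entries, in some member of $\mathcal R$, with product $\pm1$. It suffices to show that there is no null block, for then the sites are distinct.

Suppose that there is one. Since $\mathcal R$ is closed under cyclic shifts, the complement of a null block is again a null block. If the product were $-1$, both would have angle sum at least $2\pi$ by Lemma \ref{lem1}. So every null block is a closed tuple.

Choose a null block $B$ with $|B|$ minimal. We may assume that $B=(g_1,\dots,g_r)$, where $2\le r<n$. By minimality $q_1,\dots,q_r$ are distinct. So $\Gamma(B,p)=e_1\cdots e_r$ is simple. Let $D$ and $T$ be its left and right regions. By Lemma \ref{lem3}, $T$ has area $|B|$, and the directions $v_1,\dots,v_r$ divide the circle into $r$ sectors, which are the left angles of $\Gamma(B,p)$ at its sites.

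Permuting $B$ cyclically gives another member of $\mathcal R$. Any entry of $B$ can thus be put in the $r$-th place, and $e_r$ never overlaps $e_{r+1}$. So $v_{r+1}$ differs from $v_1,\dots,v_r$, and it lies in exactly one of the $r$ sectors. We now permute $B$ so that this sector is \emph{not} the left angle at $q_r$. Then $e_{r+1}$ leaves $q_r$ into $T$.

Let $s>r$ be the first index such that $q_s=q_t$ for some $t$ with $1\le t<s$. It exists because $q_n=q_r$. The arcs meet only at sites, so the path $e_{r+1}\cdots e_s$ lies in $T$, except possibly for its ends. The block $B'=(g_{t+1},\dots,g_s)$ is null. Its polygon $\Gamma'=e_{t+1}\cdots e_s$ is simple and lies in $\overline T$. By Lemma \ref{lem3}, the two regions bounded by $\Gamma'$ have areas $|B'|$ and $4\pi-|B'|$.

One of these regions contains $D$, together with the points of $T$ on one side of $e_s$. The other therefore has smaller area than $T$. Thus
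\[
|B'|<|B|\qquad\text{or}\qquad |g|-|B'|<4\pi-|B'|<|B| .
\]
So $B'$ or its complement is a null block with smaller angle sum than $B$. This is a contradiction.
\end{proof}

A maximizer of $|Y|$ exists in general only in the closure of an equivalence class, where some axes may have collided. The next lemma will let us separate them again.

\begin{lemma}\label{lem6}
Given angles $a_1,\dots,a_k$ with sum $A<2\pi$, and $\eps\in(0,\frac12)$, there is $\delta>0$ with the following property. Let $f_1,\dots,f_k$ have these angles, and let their product $f$ have angle $b>A-\delta$. Let $S$ realize $(f_1,\dots,f_k,f^{-1})$, and let $z$ be the cone point of the last entry. Then the open ball $B(z,\pi-2\eps)$ is isometric to the ball of the same radius about a cone point of $F_b$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{lem1}. Let $w\ne z$ be a cone point. The two halves of a shortest path from $w$ to $z$ can be completed to a star based at its midpoint, with the arc to $z$ in the last place. By (H1) the tuple of this star is closed. So the product of its first $k$ entries has angle $b$, and its axis is antipodal to the last axis. By Lemma \ref{lem1}, the axis belonging to $w$ is within $\eps$ of this antipode. Hence
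\[
\dist(z,w)\ge\pi-\eps .
\]

Let $R$ be the largest radius for which $B(z,R)$ is isometric to the corresponding ball of $F_b$. Suppose $R<\pi-2\eps$. Then two radii of length $R$ have the same endpoint, and they divide $S$ into two discs.

Each disc has a cone point in its interior. Otherwise we could develop it into $\Sp^2$. Its two sides would then have the same image, because $R<\pi$, and its angle at $z$ would be a multiple of $2\pi$.

Let $w$ and $w'$ be cone points in different discs. By the perimeter bound, $\dist(w,w')\le2\eps$. So a shortest path from $w$ to $w'$ stays at distance at least $\pi-2\eps$ from $z$. But it must cross one of the two radii, a contradiction.
\end{proof}

\begin{lemma}\label{lem7}
Every primitive closed tuple $g$ with $|g|<4\pi$ is realized by a convex sphere.
\end{lemma}

\begin{proof}
We argue by induction on the number $n$ of entries. Let $Z$ be the closure of the equivalence class of $g$. It is compact and invariant under equivalence, and it consists of closed tuples with the same angles as $g$.

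Consider all maximizers of $|Y|$ on $Z$, and all partitions of their entries into runs of consecutive entries with a common axis. Choose a maximizer $g^0$ and runs $I_1,\dots,I_m$ with $m$ as small as possible. By Lemma \ref{lem1}, each run can be merged. This gives a closed tuple $h^0$ with $m\ge2$ entries.

Merging does not change $Y$, and Hurwitz moves of $h^0$ lift to $g^0$. So $h^0$ is extremal. By the minimality of $m$, it satisfies the hypothesis of Lemma \ref{lem5}. Hence $\Gamma(h^0,p)$ is simple for some $p$.

By (H1), we may replace $g$ by an equivalent tuple which is as close to $g^0$ as we wish, and has the same angle in each place. Let $h_s$ be the product of the entries $g_j$ with $j\in I_s$. The closed tuple $h=(h_1,\dots,h_m)$ is close to $h^0$, so $\Gamma(h,p)$ is simple. By Lemma \ref{lem3}, $h$ is realized by a convex sphere $S'$. There is $\eps\in(0,\frac12)$, depending only on $h^0$ and $p$, such that the balls of radius $5\eps$ about the cone points of $S'$ are disjoint standard cones, each meeting only its own arc of the star. If $m=n$, we are done. This includes the case $n=2$.

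Let $I_s$ be a run with $k\ge2$ entries and angle sum $A<2\pi$. The angle $b$ of $h_s$ is at most $A$, and it is as close to $A$ as we wish. Consider the closed tuple
\[
c=\bigl((g_j)_{j\in I_s},\,h_s^{-1}\bigr),\qquad |c|=A+b<4\pi .
\]

We claim that $k+1<n$. Otherwise only one entry lies outside $I_s$, and its angle is $A$ because $h^0$ is closed. Then $b=A$, and by Lemma \ref{lem1} the axes in the run coincide. This contradicts the primitivity of $g$.

Next, $c$ is primitive. Take an equivalent tuple, and shift it cyclically so that the entry coming from $h_s^{-1}$ is last. Two consecutive entries among the first $k$ have different axes, by (H2) and the primitivity of $g$. By Lemma \ref{lem1}, the last axis is almost antipodal to all the others.

By induction, $c$ is realized by a convex sphere $S_c$. Let $z\in S_c$ be the cone point of $h_s^{-1}$. Let $w\in S'$ be the cone point of $h_s$, and let $\sigma$ be the arc of the star that ends at $w$. By Lemma \ref{lem6}, the annuli
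\[
\{3\eps\le\dist(w,\cdot)\le4\eps\}\subset S',\qquad
\{\pi-4\eps\le\dist(z,\cdot)\le\pi-3\eps\}\subset S_c
\]
are isometric to the same annulus of $F_b$. So we can replace the disc $B(w,4\eps)$ in $S'$ by the cap $K=S_c\setminus B(z,\pi-4\eps)$. The result is a convex sphere.

It remains to compute its tuple. Let $o'\in\partial K$ be the point where $\sigma$ reaches the cap. Take a star on $S_c$ based at $o'$, whose last arc is the radius to $z$ and whose other arcs lie in $K$. By (H1) and (H2), after Hurwitz moves inside $K$ its tuple is conjugate to $c$.

Use the chart at $o'$ obtained by continuation along $\sigma$. In it, $w$ develops to the axis $y$ of $h_s$, and $z$ develops to $-y$, which is the axis of $h_s^{-1}$. So the conjugating element is a rotation about $y$. If we turn the cap through an angle $t$ before gluing, dragging the arcs along in the annulus, this element is multiplied by the rotation through $t$ about $y$. We can therefore make it trivial.

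Now replace $\sigma$ by $k$ arcs which follow it to $o'$ and continue along the arcs in $K$. The tuple of the new star is $h$ with the entry $h_s$ replaced by $(g_j)_{j\in I_s}$. Doing this for every run, we obtain a convex sphere which realizes $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Both the value of $|g|$ and the property that all axes are parallel are unaffected by equivalence and by merging. By (H1), a holonomy tuple of a polyhedron is equivalent to the tuple of a shortest star. The latter has $|g|<4\pi$, and it has at least three distinct points $x_j$, so its axes are not all parallel. This proves necessity.

Conversely, take a reduction of $g$ with as few entries as possible. Since Hurwitz moves lift, Lemma \ref{lem1} shows that it is primitive. If $g$ is primitive, we take $g$ itself. This reduction has at least three entries, because the axes of a closed pair are parallel. By Lemma \ref{lem7} it is realized by a convex sphere. By Theorem \ref{thmC}, this sphere is the Gauss image of a convex polyhedron.
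\end{proof}

Finally, we show that the uniqueness in Theorem \ref{thm1} is lost when arbitrary stars are allowed.

\begin{theorem}\label{thm3}
Let $n\ge4$, and let $g$ and $p$ satisfy the conditions of Theorem \ref{thm1}. Suppose that the angle of $g_1g_2$ is an irrational multiple of $\pi$, and that neither $g_1$ nor $g_3$ commutes with $g_1g_2$. Then $g$ is a holonomy tuple of infinitely many pairwise non-congruent convex polyhedra.
\end{theorem}

The extra hypotheses hold for almost every $(g_1,\dots,g_{n-1})\in\SU^{n-1}$.

\begin{proof}
Let $b$ be the angle of $g_1g_2$, and let $R_t$ be the rotation through $t$ about its axis. Conjugating the first two entries of $g$ by $R_t$ gives a closed tuple $g(t)$. For $t$ in a small interval $J$ about $0$ it satisfies \eqref{eq:V}, so it defines a polyhedron $P_t$. By the construction in Lemma \ref{lem3}, $S(P_t)$ depends continuously on $t$ in the Gromov--Hausdorff sense.

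The square of the first Hurwitz move takes $g(t)$ to $g(t+b)$. Hence $g(t)$ is equivalent to $g$ for a dense set of $t\in J$. For these $t$, (H1) shows that $g$ is a holonomy tuple of $P_t$.

Suppose that these polyhedra fall into finitely many congruence classes. By continuity, the surfaces $S(P_t)$, $t\in J$, then fall into finitely many isometry classes. By (H1), the tuples $g(t)$ lie in finitely many equivalence classes, and so in countably many conjugacy classes. But the conjugation invariant $\ip{R_ty_1}{y_3}$ is continuous and non-constant on $J$, since neither $y_1$ nor $y_3$ is parallel to the axis of $R_t$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} A. D. Alexandrov, \emph{Convex Polyhedra}, Springer Monographs in Mathematics, Springer, Berlin, 2005.

\bibitem{AO} B. Aronov and J. O'Rourke, Nonoverlap of the star unfolding, \emph{Discrete Comput. Geom.} 8 (1992), 219--250.

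\bibitem{BDS} E. Bianchi, P. Don\`a and S. Speziale, Polyhedra in loop quantum gravity, \emph{Phys. Rev. D} 83 (2011), 044035.

\bibitem{Bir} J. S. Birman, \emph{Braids, Links, and Mapping Class Groups}, Ann. of Math. Stud. 82, Princeton Univ. Press, 1974.

\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, \emph{A Course in Metric Geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem{CL} C. Charles and E. R. Livine, Closure constraints for hyperbolic tetrahedra, arXiv:1501.00855.

\bibitem{EM} D. B. A. Epstein and A. Marden, Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces, in \emph{Analytical and Geometric Aspects of Hyperbolic Space}, Cambridge Univ. Press, 1987, 113--253.

\bibitem{HHKR} H. M. Haggard, M. Han, W. Kami\'nski and A. Riello, $\mathrm{SL}(2,\mathbb C)$ Chern--Simons theory, a non-planar graph operator, and 4D loop quantum gravity with a cosmological constant: semiclassical geometry, arXiv:1412.7546.

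\bibitem{HHR} H. M. Haggard, M. Han and A. Riello, Encoding curved tetrahedra in face holonomies: phase space of shapes from group-valued moment maps, \emph{Ann. Henri Poincar\'e} 17 (2016), 2001--2048; arXiv:1506.03053.

\bibitem{HHP} M. Han, C.-H. Hsiao and Q. Pan, Quantum group intertwiner space from quantum curved tetrahedron, arXiv:2311.08587.

\bibitem{HH} M. Han and Z. Huang, $\mathrm{SU}(2)$ flat connection on Riemann surface and twisted geometry with cosmological constant, arXiv:1610.01246.

\bibitem{HR} C. D. Hodgson and I. Rivin, A characterization of compact convex polyhedra in hyperbolic 3-space, \emph{Invent. Math.} 111 (1993), 77--111.

\bibitem{KM} M. Kapovich and J. J. Millson, The symplectic geometry of polygons in Euclidean space, \emph{J. Differential Geom.} 44 (1996), 479--513.

\bibitem{LP} H. Liu and Q. Pan, Holonomy reconstruction and character varieties of Lorentzian curved tetrahedra, arXiv:2605.26410.

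\bibitem{LT} F. Luo and G. Tian, Liouville equation and spherical convex polytopes, \emph{Proc. Amer. Math. Soc.} 116 (1992), 1119--1129.

\bibitem{Min} H. Minkowski, Allgemeine Lehrs\"atze \"uber die convexen Polyeder, \emph{Nachr. Ges. Wiss. G\"ottingen} (1897), 198--219.

\bibitem{MP} G. Mondello and D. Panov, Spherical metrics with conical singularities on a 2-sphere: angle constraints, \emph{Int. Math. Res. Not.} (2016), 4937--4995.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.

\end{thebibliography}

\end{document}
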